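\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\tight}{\mathrm{tight}}
\newcommand{\mer}{\mathrm{mer}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\arccosh}{arccosh}

\title{The exact tightness radius of a Reeb orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the radius of the largest tight embedded tube around a Reeb orbit in a three-dimensional contact sub-Riemannian manifold. Agrachev, Baranzini, Bellini and Rizzi bounded it by the infimum and the supremum of the first singular radii of the contact Jacobi curves. We replace these bounds with a min--max formula, under the same hypotheses, and give a dual formula in terms of the characteristic foliation of the boundary of the tube. Every value between the two bounds occurs, and tight tubes are universally tight. As an application, we find the optimal lower bounds for the tightness radius under Schwarzian derivative bounds and under canonical curvature bounds.
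\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A contact $3$-manifold $(M,\xi)$ is \emph{overtwisted} if some embedded disk is tangent to $\xi$ at all of its boundary points, and \emph{tight} otherwise. By the theorems of Darboux and Bennequin \cite{Ben}, small neighbourhoods of points are tight. Once a metric is chosen, one can ask how large a neighbourhood may become before it is overtwisted. Etnyre, Komendarczyk and Massot studied this question for Riemannian balls and tubes \cite{EKM12,EKM16}. Agrachev, Baranzini, Bellini and Rizzi \cite{ABBR} obtained upper and lower bounds for sub-Riemannian tubes around Reeb orbits. Here we give the exact answer in their setting.

Throughout, $(M,\omega,g)$ is a complete three-dimensional contact sub-Riemannian manifold. Thus $g$ is a metric on $\xi=\ker\omega$ whose length distance is complete, and $\omega$ is scaled so that $d\omega|_\xi$ is the area form of $g$. Curves tangent to $\xi$ are called horizontal. We write $f_0$ for the Reeb field, $\pi:T^*M\to M$ for the projection and $H$ for the sub-Riemannian Hamiltonian; see \cite{ABB} for background.

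\subsection{Tightness radius and contact Jacobi curves}

We recall some notions from \cite{ABBR}. Let $\Gamma$ be an embedded piece of Reeb orbit, parametrized by Reeb time $z\in I$, where $I$ is an open interval or a circle. Let $A\Gamma$ be the bundle of covectors along $\Gamma$ that annihilate $f_0$, with fibre norm $r=\sqrt{2H}$. Put $A^1\Gamma=\{r=1\}$, $A^{<R}\Gamma=\{r<R\}$ and $E=\pi\circ e^{\vec H}|_{A\Gamma}$. The injectivity radius $r_\inj(\Gamma)$ is the supremum of the $R$ for which $E$ embeds $A^{<R}\Gamma$. \emph{We always assume that $r_\inj(\Gamma)>0$.} The tightness radius is
\[
r_\tight(\Gamma)=\sup\{0<R<r_\inj(\Gamma)\mid (A^{<R}\Gamma,\ker E^*\omega)\text{ is tight}\}.
\]
We use the conventions $\sup\emptyset=0$ and $\inf\emptyset=+\infty$.

Let $\omega_r$ be the pull-back of $\omega$ to $A^1\Gamma$ by $\lambda\mapsto E(r\lambda)$. The \emph{contact Jacobi curve} at $\lambda\in A^1\Gamma$ is the curve $\Omega_\lambda(r)=[\omega_r|_\lambda]$ in the projective line $P(T^*_\lambda A^1\Gamma)$. Its \emph{first singular radius} $r_o(\lambda)\in(0,+\infty]$ is the time of its first return to $\Omega_\lambda(0)$. If $r_o^-(\Gamma)$ and $r_o^+(\Gamma)$ denote the infimum and the supremum of $r_o$, then \cite[Thm.~A]{ABBR} gives
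\begin{equation}\label{eq:ABBR}
\min\{r_\inj(\Gamma),r_o^-(\Gamma)\}\le r_\tight(\Gamma)\le\min\{r_\inj(\Gamma),r_o^+(\Gamma)\}.
\end{equation}

\subsection{The exact value of the tightness radius}

The point $\Omega_\lambda(0)$ is the conormal line of the fibre of $A^1\Gamma$ through $\lambda$. To close the gap in \eqref{eq:ABBR} we replace the fibres by all the curves isotopic to them.

\begin{defi*}[Horizontal meridian]
A \emph{meridian} is an embedding $c:\Sone\to A^1\Gamma$ whose image is isotopic to a fibre. A \emph{horizontal meridian} is a curve $t\mapsto\rho(t)c(t)$ in $A\Gamma$, where $c$ is a meridian, $\rho:\Sone\to(0,r_\inj(\Gamma))$ is smooth, and $\omega_{\rho(t)}(\dot c(t))=0$ for all $t$. We set
\[
r_\mer(\Gamma):=\inf\Big\{\max_t\rho(t)\;\Big|\;\rho c\text{ is a horizontal meridian}\Big\}.
\]
\end{defi*}

The dual notion involves a single foliation of $A^1\Gamma$. If $\Gamma$ is periodic, in the next definition we pass to the cover of $A^1\Gamma$ on which $z$ ranges over $I=\R$.

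\begin{defi*}[Crossing radius]
A number $r\in(0,r_\inj(\Gamma))$ is a \emph{crossing radius} if the following holds for all $z_0<z_1$ in $I$. Some segment of a leaf of $\ker\omega_r$ starts at a point $\lambda$ with $z(\lambda)=z_1$ and $r<r_o(\lambda)$, ends on $\{z=z_0\}$, and lies in $\{z_0<z<z_1\}$ in between.
\end{defi*}

Our main result is proved in Section \ref{sec:formulas}.

\begin{theoremintro}[Exact tightness radius]\label{thm:A}
For every embedded piece of Reeb orbit $\Gamma$ with $r_\inj(\Gamma)>0$,
\[
r_\tight(\Gamma)=\min\{r_\inj(\Gamma),r_\mer(\Gamma)\}=\sup\{r\mid r\text{ is a crossing radius}\}.
\]
For $0<R\le r_\tight(\Gamma)$, the universal cover of $(A^{<R}\Gamma,\ker E^*\omega)$ is contactomorphic to the standard contact $\R^3$.
\end{theoremintro}

Both bounds in \eqref{eq:ABBR} follow. If $r<r_o^-(\Gamma)$, then $z$ is strictly monotone on the leaves of $\ker\omega_r$, so $r$ is a crossing radius. If $r_o<r_\inj(\Gamma)$ on one fibre, then the graph of $r_o$ over that fibre is a horizontal meridian.

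When $\omega_r$ does not depend on $z$, Theorem \ref{thm:A} reduces to an explicit formula (Proposition \ref{prop:invariant}). It shows that the tightness radius can lie anywhere between the bounds \eqref{eq:ABBR}, and that it is not determined by the invariants of the individual geodesics used in \cite{ABBR}.

\begin{prop}\label{prop:range}
Let $0<r^-<r^+\le+\infty$. There is a family of complete structures on $\R^3$, each with a Reeb orbit $\Gamma$ satisfying $r_\inj(\Gamma)=+\infty$ and $r_o^\pm(\Gamma)=r^\pm$, in which $r_\tight(\Gamma)$ takes every value in $(r^-,r^+)$. Along corresponding geodesics from $\Gamma$, all members of the family have the same first singular radii, Schwarzian derivatives and canonical curvatures.
\end{prop}

\subsection{Optimal tightness radius estimates}

The same formula allows us to find the best constants in the two comparison theorems of \cite{ABBR}.

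\subsubsection{Schwarzian derivative bounds}

For $k_1\ge0$ and $k_2\in\R$, let $r_\sharp(k_1,k_2)\in(0,+\infty]$ be the first positive zero of the power series solution of
\begin{equation}\label{eq:sharp}
u''-\frac{u'}{r}+(k_1r+k_2r^2)u=0,\qquad u=\frac{r^2}{2}+O(r^5).
\end{equation}
We denote the Schwarzian derivative by $\mathcal S$. The next result is proved in Section \ref{sec:schwarz}.

\begin{theoremintro}[Optimal Schwarzian comparison]\label{thm:B}
Assume that
\[
\tfrac12\mathcal S(\Omega_\lambda)(r)\le-\frac{3}{4r^2}+k_1r+k_2r^2\qquad\text{for all }\lambda\in A^1\Gamma,\quad 0<r<r_\inj(\Gamma).
\]
Then $r_\tight(\Gamma)\ge\min\{r_\sharp(k_1,k_2),r_\inj(\Gamma)\}$. For no pair $(k_1,k_2)$ can $r_\sharp(k_1,k_2)$ be replaced by a larger number.
\end{theoremintro}

\subsubsection{Canonical curvature bounds}

Let $R_a^\lambda(r)$ and $R_c^\lambda(r)$ be the two canonical curvatures along the geodesic $r\mapsto E(r\lambda)$; see \cite{ABR} and \cite[Sec.~5.6]{ABBR}. Fix $a\in\R$, $k\ge0$ and $|a|\le b\le+\infty$. Let $s_\kappa$ solve $s''+\kappa s=0$ with $s(0)=0$ and $s'(0)=1$, and put
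\begin{equation}\label{eq:u0}
u_0:=\tfrac12\,s_{\kappa_+}s_{\kappa_-},\qquad \kappa_\pm:=\frac a4\pm\frac k2 .
\end{equation}
If $a+2k\le0$, set $T(a,b,k):=+\infty$. Otherwise $u_0'$ has a first positive zero $\ell$, and we set $T(a,+\infty,k):=\ell$. For finite $b$, continue $u_0|_{[0,\ell]}$ to a $C^3$ function $\bar u$ solving $\bar u''''-b\bar u''+k^2\bar u=0$ for $r>\ell$, and let $T(a,b,k)$ be the first positive zero of $\bar u$. The next result is proved in Section \ref{sec:curv}.

\begin{theoremintro}[Optimal curvature comparison]\label{thm:C}
Assume that
\[
-b\le R_a^\lambda(r)\le a,\qquad R_c^\lambda(r)\ge-k^2\qquad\text{for all }\lambda\in A^1\Gamma,\quad 0\le r<r_\inj(\Gamma).
\]
Then $r_\tight(\Gamma)\ge\min\{T(a,b,k),r_\inj(\Gamma)\}$. For no triple $(a,b,k)$ can $T(a,b,k)$ be replaced by a larger number, even if one requires $R_c^\lambda\equiv-k^2$.
\end{theoremintro}

One always has $T(a,b,k)\ge\pi/\sqrt{a+2k}$ when $a+2k>0$. Some explicit values are
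\[
T(a,+\infty,0)=\frac{\pi}{\sqrt a},\qquad T(a,a,0)=\frac{\pi+\arccosh3}{\sqrt a},\qquad T(0,0,k)=\pi\sqrt{2/k}.
\]
Only an upper bound on $R_a$ and a \emph{lower} bound on $R_c$ are needed. In particular, $r_\tight(\Gamma)=r_\inj(\Gamma)$ as soon as $R_a\le-2k$ and $R_c\ge-k^2$ for some $k\geq 0$.

\subsection{Comparison with the state of the art}

To our knowledge, the best previous estimates for $r_\tight(\Gamma)$ are those of \cite{ABBR}. They determine it when the two sides of \eqref{eq:ABBR} agree, as happens for rotationally symmetric models and for K-contact structures.

The closest precedent for Theorem \ref{thm:A} is \cite[Thm.~1.2]{EKM12}: for a compatible Riemannian metric, an overtwisted geodesic ball of radius below the injectivity radius has an overtwisted disk in its boundary sphere. For tubes, it is not enough to look for closed characteristics on the concentric cylinders (Remark \ref{rmk:noclosed}). The study of a contact structure through a family of characteristic foliations, which we also use, was developed by Giroux \cite{Gir}. For tight structures on solid tori in general see \cite{ML,Gir,Hon}; many of them are not universally tight.

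The inequality in Theorem \ref{thm:B} follows from \eqref{eq:ABBR} by the Sturm argument of \cite[Sec.~5.1]{ABBR}, so the new part is its optimality. The constant $r_*(k_1,k_2)$ of \cite[Thm.~B]{ABBR} agrees with $r_\sharp$ when $k_1k_2=0$, but it is not optimal in general. For instance, if $k_1>0$ and $k_2\to0^+$, then $r_*\to0$ while $r_\sharp\to r_\sharp(k_1,0)>0$.

In \cite[Thm.~C]{ABBR} the assumptions are $|R_a|\le a$ and $|R_c|\le k^2$, and the constant, which the authors note is not sharp, is
\begin{equation}\label{eq:tau}
\tau=\int_0^\infty\frac{du}{Au^2+Cu+1}\le\frac{2\pi}{3\sqrt3},\qquad A=\sqrt{1+a^2},\quad C=\sqrt{1+k^4}.
\end{equation}
By Theorem \ref{thm:C}, the optimal constant under these assumptions is $T(a,a,k)$. It is always larger than $\tau$ (Remark \ref{rmk:tau}). On the Heisenberg group, $\mathrm{SU}(2)$ and $\widetilde{\mathrm{SL}}(2)$ one has $R_c=0$ and $R_a=0,1,-1$ respectively \cite[Sec.~6.3]{ABBR}, and Theorem \ref{thm:C} returns the true values $+\infty,\pi,+\infty$. Constant-coefficient models were used to estimate conjugate times in \cite{BR}. The extremal coefficient in our problem is piecewise constant instead.

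\subsection{Structure of the paper}

Section \ref{sec:prelim} collects the facts that we take from the literature. In Section \ref{sec:star} we characterize the tight star-shaped domains of the standard overtwisted structure. In Section \ref{sec:radius} we deduce Theorem \ref{thm:A} and study a class of models, which gives Proposition \ref{prop:range}. Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:comparison}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Contact topology}

Our definition of an overtwisted manifold is equivalent to the one in \cite{ABBR}; see \cite[Secs.~4.5--4.6]{Gei}. Disks lift to coverings, so a manifold with tight universal cover is tight. The structure $\xi_\st=\ker(dz+\frac{r^2}{2}d\theta)$ on $\R^3$ is tight \cite{Ben}, and every tight structure on $\R^3$ is contactomorphic to it \cite{Eli}.

Let $\Sigma:=\Sone\times I$, with coordinates $\lambda=(\theta,z)$. On $\R^2\times I$ minus the axis we use the coordinates $(\phi,\lambda)\in(0,+\infty)\times\Sigma$, where $\phi$ is half the squared Euclidean distance from the axis. The standard overtwisted structure is
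\[
\xi_\ot=\ker(\cos\phi\,dz+\sin\phi\,d\theta)=\operatorname{span}\{\partial_\phi,X_\phi\},\qquad X_\phi:=\cos\phi\,\partial_\theta-\sin\phi\,\partial_z .
\]

\subsection{The contact form on a tube}

An oriented orthonormal frame of $\xi|_\Gamma$ gives cylindrical coordinates $(r,\theta,z)$ on $A\Gamma$ and identifies $A^1\Gamma$ with $\Sigma$. Primes denote derivatives in $r$.

\begin{prop}[\cite{ABBR}]\label{prop:ABBR}
One has $E^*\omega=\omega_r=\alpha\,dz+\beta\,d\theta$, where $\alpha,\beta$ are smooth on $A\Gamma$ and have the following properties.
\begin{enumerate}
\item[(i)] At $r=0$, $(\alpha,\alpha')=(1,0)$ and $(\beta,\beta',\beta'',\beta''')=(0,0,1,0)$. The Wronskian $W:=\alpha\beta'-\beta\alpha'$ is positive for $0<r<r_\inj(\Gamma)$.
\item[(ii)] Let $\phi(r,\lambda)$ be the continuous argument of $\alpha+i\beta$ with $\phi(0,\lambda)=0$. Then $r\lambda\mapsto(\phi(r,\lambda),\lambda)$ defines a smooth contact embedding of $A^{<r_\inj(\Gamma)}\Gamma$ into $(\R^2\times I,\xi_\ot)$. For $0<r<r_\inj(\Gamma)$ one has $\phi'>0$, and $r<r_o(\lambda)$ if and only if $\phi(r,\lambda)<\pi$.
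\item[(iii)] On $(0,r_\inj(\Gamma))$, the functions $\alpha/\sqrt W$ and $\beta/\sqrt W$ solve $y''+\frac12\mathcal S(\Omega_\lambda)y=0$.
\item[(iv)] The functions $\alpha$ and $\beta$ solve
\begin{equation}\label{eq:jacobi}
(u'''+pu')'=qu
\end{equation}
with $p=R_a^\lambda$ and $q=R_c^\lambda$.
\end{enumerate}
\end{prop}

Item (i) is in \cite[Sec.~5.2 and Lemma A.1]{ABBR}, item (ii) in \cite[Secs.~4.2 and 5.4]{ABBR}, and item (iii) in \cite[Sec.~5.1]{ABBR}. For (iv), by \cite[Sec.~5.6]{ABBR} the form $\omega_r$ is, up to sign, the restriction of the element $F^c(r)$ of the dual canonical frame. This frame satisfies $(F^c)'=F^a$, $(F^a)'=E^a$, $(E^a)'=-R_aF^a-E^c$ and $(E^c)'=-R_cF^c$, which gives \eqref{eq:jacobi}.

\section{Tightness of star-shaped domains}\label{sec:star}

For a lower semicontinuous function $\Phi:\Sigma\to(0,+\infty]$, let $U_\Phi\subset\R^2\times I$ be the open set $\{\phi<\Phi(\lambda)\}$, axis included, endowed with $\xi_\ot$. A horizontal meridian in $U_\Phi$ is a closed horizontal curve $t\mapsto(\psi(t),c(t))$, where $c$ is a meridian of $\Sigma$ and $0<\psi<\Phi\circ c$. Horizontality means that $\dot c$ is a multiple of $X_\psi$.

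\begin{theorem}\label{thm:star}
The following are equivalent:
\begin{enumerate}
\item[(a)] $U_\Phi$ is tight;
\item[(b)] $U_\Phi$ contains no horizontal meridian;
\item[(c)] the universal cover of $U_\Phi$ is tight.
\end{enumerate}
\end{theorem}

\subsection{From a horizontal meridian to an overtwisted disk}

\begin{lemma}\label{lem:disk}
A horizontal meridian in $U_\Phi$ bounds an embedded disk in $U_\Phi$ that is tangent to $\xi_\ot$ along its boundary.
\end{lemma}

\begin{proof}
Since $c$ is embedded, we can write $\psi=\Psi\circ c$ with $\Psi$ smooth on $\Sigma$ and $0<\Psi<\Phi$. Choose an isotopy of meridians $c_s$, $s\in[0,1]$, equal to a fixed fibre for $s\le1/3$ and to $c$ for $s\ge2/3$. The map
\[
(s,t)\mapsto\big(s\Psi(c_s(t)),\,c_s(t)\big),\qquad 0<s\le1,
\]
is an embedding, because in the coordinates $(\phi/\Psi,\lambda)$ it reads $(s,c_s(t))$. The part $s<1/3$ is a punctured neighbourhood of the origin in a plane $\{z=\mathrm{const}\}$. Adding the origin gives a smooth disk. Along the boundary its tangent plane is spanned by $\partial_\phi$ and by the velocity of the horizontal meridian, and both lie in $\xi_\ot$.
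\end{proof}

\subsection{Embedding into the standard structure}

In this subsection $I$ is an interval. For a compact interval $J\subset I$ we write $\Sigma_J=\Sone\times J$. A function $\Psi$ on $\Sigma_J$ defines the vector field $X_\Psi$ on $\Sigma_J$.

\begin{lemma}\label{lem:PB}
Assume that $U_\Phi$ contains no horizontal meridian. Let $\Psi$ be smooth on $\Sigma_J$, with $0<\Psi<\Phi$ everywhere and $\Psi<\pi$ on $\partial\Sigma_J$. Then every orbit of $X_\Psi$ enters $\Sigma_J$ through $\{z=\max J\}$ and exits through $\{z=\min J\}$, transversally.
\end{lemma}

\begin{proof}
The field has no zeros, and $dz(X_\Psi)=-\sin\Psi<0$ on $\partial\Sigma_J$. A periodic orbit $c$ cannot bound a disk, which would contain a zero. It would therefore be a meridian, and $(\Psi\circ c,c)$ would be a horizontal meridian. So there are no periodic orbits. By the Poincar\'e--Bendixson theorem, no half-orbit stays in the annulus $\Sigma_J$ for all time.
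\end{proof}

\begin{prop}\label{prop:embed}
If $I$ is an interval and $U_\Phi$ contains no horizontal meridian, then every compact set $K\subset U_\Phi$ has a neighbourhood that admits a contact embedding into $(\R^3,\xi_\st)$.
\end{prop}

\begin{proof}
Choose $J=[z_0,z_1]\subset I$ containing $z(K)$ in its interior. By a partition of unity, choose $\Psi$ as in Lemma \ref{lem:PB} with $K\subset\{\phi<\Psi\}$. Fix $0<\varepsilon<\min\Psi$ and a smooth non-decreasing function $\chi$ with $\chi=0$ on $[0,1/2]$ and $\chi(1)=1$. Put
\[
\Psi_s:=s\big(\varepsilon+\chi(s)(\Psi-\varepsilon)\big),\qquad Y_s:=X_{\Psi_s},\qquad 0<s\le1 .
\]
Since $\partial_s\Psi_s>0$, the relation $\phi=\Psi_s(\lambda)$ defines coordinates $(s,\lambda)\in(0,1]\times\Sigma_J$ on the set $V:=\{0<\phi\le\Psi,\ z\in J\}$. In these coordinates $\xi_\ot$ is spanned by $\partial_s$ and $Y_s$.

\textbf{Step 1: a function decreasing along each $Y_s$.} Lemma \ref{lem:PB} applies to every $\Psi_s$. Let $t_-(s,\lambda)$ and $t_+(s,\lambda)$ be the times needed to reach $\partial\Sigma_J$ from $\lambda$ along $-Y_s$ and $Y_s$. They are smooth by transversality. The function
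\[
h_0:=\frac{z_1t_++z_0t_-}{t_++t_-}
\]
equals $z$ on $\partial\Sigma_J$ and satisfies $Y_sh_0<0$. For $s\le1/2$ we also have $Y_sz<0$, since $\Psi_s=\varepsilon s<\pi$. Interpolating between $z$ and $h_0$ with a cut-off that depends only on $s$, we obtain a smooth function $h$ on $V$ such that
\[
Y_sh<0,\qquad h=z\quad\text{for }s\le1/4\text{ and for }\lambda\in\partial\Sigma_J .
\]

\textbf{Step 2: making $h$ the vertical coordinate.} The vector field
\[
Z:=\partial_s-\frac{\partial_sh}{Y_sh}\,Y_s
\]
is horizontal and satisfies $Zh=0$. It equals $\partial_s$ for $s\le1/4$ and for $\lambda\in\partial\Sigma_J$. Integrating it gives a diffeomorphism $F(s,\lambda)=(s,F_s(\lambda))$ of $V$, equal to the identity for $s\le1/4$, with $F_*\partial_s=Z$ and $h\circ F=z$.

The contact structure $F^*\xi_\ot$ contains $\partial_s$. Hence it equals $\ker(\cos\vartheta\,dz+\sin\vartheta\,d\theta)$ for a smooth real function $\vartheta(s,\lambda)$ with $\vartheta=\varepsilon s$ for $s\le1/4$. The contact condition forces $\partial_s\vartheta>0$. Moreover $F_*X_\vartheta$ is horizontal and tangent to the levels of $s$, so it is a non-zero multiple of $Y_s$. Therefore
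\[
-\sin\vartheta=dz(X_\vartheta)=dh(F_*X_\vartheta)\ne0 ,
\]
and $0<\vartheta<\pi$ everywhere. It follows that $F(s,\lambda)\mapsto(\vartheta(s,\lambda),\lambda)$ is a contact embedding of $V$ into $U_\pi$. It is the identity near the axis, so it extends across it.

\textbf{Step 3: $U_\pi$ embeds into $(\R^3,\xi_\st)$.} This is shown in \cite[Sec.~4.1]{ABBR}. Explicitly, let $f(\phi)=\phi\cot\phi$, which is smooth on $[0,\pi)$ and satisfies $f-\phi\,\partial_\phi f=\phi^2/\sin^2\phi>0$. The embedding
\[
(\phi,\theta,z)\mapsto\big(\phi,\ \theta+z\,\partial_\phi f,\ z(f-\phi\,\partial_\phi f)\big)
\]
pulls $dz+\phi\,d\theta$ back to $\frac{\phi}{\sin\phi}(\cos\phi\,dz+\sin\phi\,d\theta)$.
\end{proof}

\subsection{Angles of embedded curves}

We still assume that $I$ is an interval. The coordinate $\theta-iz$ identifies the universal cover of $\Sigma$ with a horizontal strip in $\mathbb C$, and $X_\psi$ with $e^{i\psi}$. An \emph{angle} of an immersed curve is a continuous argument of its velocity. We control angles through secants, as in Hopf's proof of the Umlaufsatz \cite{Hop}.

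Orient each meridian $c$ so that its lift satisfies $\tilde c(t+1)=\tilde c(t)+2\pi$. For $t<t'$, let $S_c(t,t')$ be the continuous argument of $\tilde c(t')-\tilde c(t)$ that tends to $0$ as $t'-t\to+\infty$. It extends continuously to the diagonal, and $\psi_c(t):=S_c(t,t)$ is a periodic angle of $c$. This angle depends continuously on $c$ in the $C^1$ topology.

If $\operatorname{Im}\tilde c$ is minimal at $t_*$, then $S_c(t_*,\cdot)\in[0,\pi]$ and $S_c(\cdot,t_*)\in[-\pi,0]$, so $\psi_c(t_*)=0$. Hence the horizontal meridians in $U_\Phi$ are exactly the curves $(\psi_c+m\pi,c)$ with
\begin{equation}\label{eq:admissible}
0<\psi_c+m\pi<\Phi\circ c ,\qquad m\in\mathbb Z,
\end{equation}
and necessarily $m\ge1$. For fixed $m$, condition \eqref{eq:admissible} is $C^1$-open.

\begin{lemma}\label{lem:angle}
Let $c$ be a meridian. Let $\sigma:[0,1]\to\Sigma$ be an embedded arc that meets $c$ only at $\sigma(1)=c(t_0)$, transversally. Assume that $z<z(\sigma(0))$ on $\sigma((0,1])$ and on $c$. If $\psi_\sigma$ is an angle of $\sigma$ with $\psi_\sigma(0)\in(0,\pi)$, then
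\[
\psi_c(t_0)<\psi_\sigma(1)<\psi_c(t_0)+\pi .
\]
\end{lemma}

\begin{proof}
Lift $\sigma$ so that $\tilde\sigma(1)=\tilde c(t_0)$. For $s\le s'$, let $S_\sigma(s,s')$ be the continuous argument of the secants of $\tilde\sigma$ with $S_\sigma(s,s)=\psi_\sigma(s)$. All vectors from $\tilde\sigma(0)$ to other points of $\tilde\sigma$ or $\tilde c$ have positive imaginary part. In particular $S_\sigma(0,1)\in(0,\pi)$.

On the simply connected set $([0,1]\times\R)\setminus\{(1,t_0)\}$, let $\mu(s,t)$ be the continuous argument of $\tilde c(t)-\tilde\sigma(s)$ with $\mu(0,\cdot)\in(0,\pi)$. Then $\mu(s,t_0)=S_\sigma(s,1)$ for $s<1$, because this holds at $s=0$. Uniformly in $s$, we have $\mu\to0$ as $t\to+\infty$ and $\mu\to\pi$ as $t\to-\infty$. Consequently
\[
\mu(1,t)=S_c(t_0,t)\quad\text{for }t>t_0,\qquad \mu(1,t)=S_c(t,t_0)+\pi\quad\text{for }t<t_0 .
\]
Evaluate $\mu$ at $(1-\varepsilon\sin u,\,t_0+\varepsilon\cos u)$, $u\in[0,\pi]$, and let $\varepsilon\to0$. The limit is a continuous argument of $\cos u\,\dot c(t_0)+\sin u\,\dot\sigma(1)$, so by transversality it is strictly monotone in $u$. Its values at $u=0,\pi/2,\pi$ are $\psi_c(t_0)$, $\psi_\sigma(1)$ and $\psi_c(t_0)+\pi$.
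\end{proof}

\subsection{The periodic case}

A meridian of the cylinder need not project to an embedded curve of the torus. We repair this by taking an envelope of translates, a device used for arcs in the annulus in \cite{BCLP}.

\begin{lemma}\label{lem:periodic}
Let $I=\R$, and let $\Phi$ be invariant under a positive translation $\Theta$ in $z$. If $U_\Phi$ contains a horizontal meridian, then it contains one whose projection $c'$ is disjoint from $\Theta^jc'$ for all $j\ne0$.
\end{lemma}

\begin{proof}
Let $c$ and $m$ satisfy \eqref{eq:admissible}. Call a meridian admissible if it satisfies \eqref{eq:admissible} with this $m$. Add a point $\infty$ to $\Sigma$ at the end $z=+\infty$. We obtain a plane in which each meridian $e$ bounds a closed disk $D(e)\ni\infty$.

Choose $n\geq 1$ with $\Theta^nD(c)\subset\Int D(c)$. Take admissible parallel copies $c_0,\dots,c_{n-1}$ of $c$ such that $D(c_j)\subset\Int D(c_{j+1})$ and $\Theta^nD(c_{n-1})\subset\Int D(c_0)$. The disks $D_j:=\Theta^jD(c_j)$ have admissible boundaries and satisfy
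\[
\Theta D_j\subset\Int D_{j+1},\qquad j\in\mathbb Z/n\mathbb Z .
\]
These conditions are open, so we may assume that the curves $\partial D_j$ are pairwise transverse and have no triple points.

Let $D$ be the component of $\bigcap_jD_j$ that contains $\infty$. It is a compact surface with corners, and $\Theta D\subset\Int D$. A Jordan curve in $D$ bounds a disk contained in every $D_j$, so $D$ is a disk. Its boundary consists of coherently oriented arcs of the curves $\partial D_j$.

Let $x\in\partial D_i\cap\partial D_j$ be a corner. Take an embedded arc in $\Int D\cup\{x\}$ from $\infty$ to $x$, transverse to both curves at $x$. Cut it at its last point on a sufficiently high level of $z$ to which it is transverse. The remaining arc $\sigma$ satisfies the hypotheses of Lemma \ref{lem:angle} for both curves. Thus $\psi_{\partial D_i}$ and $\psi_{\partial D_j}$ at $x$ both lie in $(\psi_\sigma(1)-\pi,\psi_\sigma(1))$. Their difference is less than $\pi$ in absolute value, so it is exactly the turning angle of $\partial D$ at $x$, with no additional multiple of $2\pi$.

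Now round each corner in a small neighbourhood. We get a meridian $c'$ with an angle $\psi'$ that agrees with the $\psi_{\partial D_j}$ away from the corners. Near a corner, $\psi'$ stays as close as we wish to the interval between the two angles at that corner. Hence $0<\psi'+m\pi<\Phi\circ c'$, and $(\psi'+m\pi,c')$ is a horizontal meridian. The inclusion $\Theta D(c')\subset\Int D(c')$ persists, and it gives the disjointness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}]
Lemma \ref{lem:disk} gives (a)$\Rightarrow$(b), and (c)$\Rightarrow$(a) always holds. Assume (b). If $I$ is an interval, then $U_\Phi$ is contractible, and it is tight by Proposition \ref{prop:embed} and Bennequin's theorem. If $I$ is a circle, the universal cover is $U_{\tilde\Phi}\subset\R^2\times\R$, where $\tilde\Phi$ is the lift of $\Phi$. By Lemma \ref{lem:periodic}, a horizontal meridian in $U_{\tilde\Phi}$ would yield one that projects to a horizontal meridian in $U_\Phi$. So there is none, and $U_{\tilde\Phi}$ is tight by the first case.
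\end{proof}

\section{The tightness radius from a Reeb orbit}\label{sec:radius}

\subsection{The two formulas}\label{sec:formulas}

For $0<r<r_\inj(\Gamma)$, Proposition \ref{prop:ABBR}(ii) identifies $A^{<r}\Gamma$ with $U_\Phi$, where $\Phi=\phi(r,\cdot)$. The two notions of horizontal meridian correspond, and $\ker\omega_r$ is spanned by $X_\Phi$. At a point with $r<r_o(\lambda)$ we have $\Phi\in(0,\pi)$, so $z$ decreases along $X_\Phi$. The segments in the definition of a crossing radius are therefore \emph{forward} orbits of $X_\Phi$ starting in $\{\Phi<\pi\}$.

\begin{prop}\label{prop:crossing}
Every $r\in(0,r_\tight(\Gamma))$ is a crossing radius. Every crossing radius satisfies $r\le r_\tight(\Gamma)$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:star} we may pass to the universal cover and assume that $I$ is an interval. Put $\Phi=\phi(r,\cdot)$.

Let $r$ be a crossing radius, and suppose that $c$ and $m$ satisfy \eqref{eq:admissible}. Choose $z_0,z_1\in I$ with $z_0<z<z_1$ on $c$, and let $\sigma$ be a corresponding segment. It is embedded, since it does not return to its initial point. Its angle $\psi_\sigma=\Phi\circ\sigma$ starts in $(0,\pi)$. After a small perturbation, $c$ is transverse to $\sigma$. The two curves meet because $c$ separates the cylinder. At the first intersection point along $\sigma$, Lemma \ref{lem:angle} gives
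\[
\Phi=\psi_\sigma<\psi_c+\pi\le\psi_c+m\pi<\Phi ,
\]
which is absurd. By Theorem \ref{thm:star}, $U_\Phi$ is tight, so $r\le r_\tight(\Gamma)$.

Conversely, let $r<r_\tight(\Gamma)$ and $[z_0,z_1]\subset I$. Choose a compact interval $J\subset I$ containing $[z_0,z_1]$ in its interior. Choose a smooth function $0<\Psi\le\Phi$ on $\Sigma_J$, equal to $\Phi$ over $[z_0,z_1]$ and smaller than $\pi$ on $\partial\Sigma_J$. A slightly larger tube is tight, so by Lemmas \ref{lem:disk} and \ref{lem:PB} all orbits of $X_\Psi$ cross $\Sigma_J$. Apply Sard's theorem to the projections of the circles $\{z=z_0\}$ and $\{z=z_1\}$ along the orbits. This gives an orbit transverse to both circles.

Let $x_0$ be the first point of this orbit on $\{z=z_0\}$, and let $x_1$ be its last point on $\{z=z_1\}$ before $x_0$. We use Lemma \ref{lem:angle} twice with $c=\{z=z_0\}$, for which $\psi_c=0$. Applied to the orbit from its entrance point to $x_0$, it gives $\Psi(x_0)\in(0,\pi)$. Since $\sin\Psi(x_1)>0$, there is an integer $j$ with $\Psi(x_1)-2j\pi\in(0,\pi)$. Applied to the segment from $x_1$ to $x_0$ with the angle $\Psi-2j\pi$, the lemma gives $\Psi(x_0)-2j\pi\in(0,\pi)$. Thus $j=0$ and $\Phi(x_1)<\pi$, so this segment has the required properties.
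\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:star}, a tube of radius $R<r_\inj(\Gamma)$ is tight if and only if $R\le r_\mer(\Gamma)$. This is the first formula. The second is Proposition \ref{prop:crossing}. For $R\le r_\tight(\Gamma)$, the universal cover of $A^{<R}\Gamma$ is diffeomorphic to $\R^3$. It is the increasing union of the covers of the smaller tubes, which are tight by Theorem \ref{thm:star}. Hence it is tight, and standard by \cite{Eli}.
\end{proof}

\subsection{Translation-invariant tubes}

\begin{prop}\label{prop:invariant}
Assume that $I$ is $\R$ or a circle, and that $\alpha,\beta$ do not depend on $z$. Let $\rho_1(\theta)$ and $\rho_2(\theta)$ be the first two zeros of $\alpha(\cdot,\theta)$ in $(0,r_\inj(\Gamma))$, a missing zero being replaced by $r_\inj(\Gamma)$. Put $r_1=\sup\rho_1$ and $r_2=\inf\rho_2$. Then
\[
r_\tight(\Gamma)=\sup\Big(\{r_1\}\cup\{r\mid r_1<r<r_2,\ \Delta(r)<0\}\Big),\qquad\Delta(r):=\int_0^{2\pi}\frac{\beta(r,\theta)}{\alpha(r,\theta)}\,d\theta .
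\]
\end{prop}

\begin{proof}
We determine the crossing radii $r\neq r_1$. Put $\Phi=\phi(r,\cdot)$, a function of $\theta$. The orbits of $X_\Phi$ solve $\dot\theta=\cos\Phi$, $\dot z=-\sin\Phi$.

\textbf{1. Case $r<r_1$.} Here $\min\Phi<\pi/2$. Either $\Phi<\pi/2$ everywhere, or $\Phi(\theta_0)=\pi/2$ for some $\theta_0$. In the first case every orbit supplies the required segments, and in the second the line $\{\theta=\theta_0\}$ does. So $r$ is a crossing radius.

\textbf{2. Case $r_1<r<r_2$.} Here $\pi/2<\Phi<3\pi/2$. Along the orbits $\theta$ decreases, and each full turn changes $z$ by $\int_0^{2\pi}\tan\Phi\,d\theta=\Delta(r)$. If $\Delta(r)\ge0$, the decrease of $z$ along forward orbits is uniformly bounded, so $r$ is not a crossing radius. If $\Delta(r)<0$, every orbit runs from $z=+\infty$ to $z=-\infty$. An orbit transverse to $\{z=z_1\}$ then contains a segment across $\{z_0<z<z_1\}$ starting at a point with $\sin\Phi>0$, that is, with $\Phi<\pi$. So $r$ is a crossing radius.

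\textbf{3. Case $r>r_1$ and $r\ge r_2$.} Here $\min\Phi>\pi/2$ and $\max\Phi\ge3\pi/2$. Along a forward orbit starting in $\{\Phi<\pi\}$, the coordinate $\theta$ decreases and stays in one arc of $\{\Phi<3\pi/2\}$. On this set $\tan\Phi$ is bounded below. The decrease of $z$ is again uniformly bounded, so $r$ is not a crossing radius.

The formula now follows from Theorem \ref{thm:A}.
\end{proof}

\begin{remark}\label{rmk:noclosed}
Suppose that $I=\R$ and $r_2<r_1<r_\inj(\Gamma)$, which is easily arranged with the models below. Then $r_\tight(\Gamma)=r_1$. Yet $\ker\omega_r$ has no closed leaf as long as $\min\Phi<3\pi/2$, and this range of radii extends beyond $r_1$. Indeed, either $\Phi<\pi/2$ everywhere and $z$ is monotone on the leaves, or $\cos\Phi$ has a zero and there is a vertical leaf, which meets every meridian.
\end{remark}

\subsection{A class of models}

We extend the radial models of \cite[Sec.~4.1]{ABBR} by allowing dependence on $\theta$. A \emph{model pair} consists of functions on $\R^2$ of the form
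\begin{equation}\label{eq:pair}
\alpha=1+r^2\hat\alpha,\qquad\beta=\frac{r^2}{2}+r^4\hat\beta,\qquad\hat\alpha,\hat\beta\in C^\infty(\R^2),
\end{equation}
such that $W=\alpha\beta'-\beta\alpha'>0$ for $r>0$. The last condition says that $\alpha+i\beta$ does not vanish and that its argument has positive radial derivative. A pair with these properties on a closed disk $\{r\le R\}$ thus extends to a model pair.

\begin{lemma}\label{lem:model}
Let $(\alpha,\beta)$ be a model pair. The form $\omega=\alpha\,dz+\beta\,d\theta$ and the orthonormal frame $f_1=\partial_r$, $f_2=(\alpha\partial_\theta-\beta\partial_z)/W$ define a complete contact sub-Riemannian structure on $\R^3$. The $z$-axis $\Gamma$ is a Reeb orbit and $E$ is the identity in cylindrical coordinates, so $r_\inj(\Gamma)=+\infty$.

If on a ray $\alpha$ and $\beta$ solve \eqref{eq:jacobi} for $0\le r\le R$, with smooth coefficients $p,q$, then $R_a=p$ and $R_c=q$ there.
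\end{lemma}

\begin{proof}
The field $r\partial_r$ and the form $r^2d\theta$ are smooth on $\R^2$. By \eqref{eq:pair}, $\omega$ is smooth and $W=r(1+r^2\hat W)$ with $\hat W$ smooth. Hence $\omega\wedge d\omega=W\,dr\wedge d\theta\wedge dz$ is a volume form. Near the axis the metric is the restriction to $\ker\omega$ of $dr^2+(W/\alpha)^2d\theta^2$. This differs from $dr^2+r^2d\theta^2$ by a smooth multiple of $(r^2d\theta)^2$, so it is smooth. Also $d\omega(f_1,f_2)=1$.

Along unit speed horizontal curves, $|\dot r|\le1$ and $|\dot z|\le|\beta|/W$. The last function is bounded on bounded subsets of $\R^2$, which gives completeness. On the axis $\omega(\partial_z)=1$ and $\iota_{\partial_z}d\omega=-d\alpha=0$, so the axis is a Reeb orbit. Since $2H=p_r^2+(\alpha p_\theta-\beta p_z)^2/W^2$, the radial lines with covector $dr$ solve Hamilton's equations, and $E$ is the identity.

Finally, if $\alpha,\beta$ solve \eqref{eq:jacobi}, then the quantity
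\[
pW+\alpha\beta'''-\beta\alpha'''-\alpha'\beta''+\beta'\alpha''
\]
has zero derivative and vanishes at $r=0$. So $\alpha,\beta$ determine $p$. They then determine $q$ by \eqref{eq:jacobi}, having no common zero. We conclude by Proposition \ref{prop:ABBR}(iv).
\end{proof}

For $N\in\R$, the \emph{twisted} pair $(\alpha+N\beta,\beta)$ is again a model pair. Twisting preserves $\beta$, $W$ and the span of $\alpha,\beta$ on each ray. It therefore preserves $r_o$, the Schwarzian derivatives and the canonical curvatures. Let $r_\tight(N)$ be the tightness radius of the axis in the twisted model.

\begin{lemma}\label{lem:twist}
The function $N\mapsto r_\tight(N)\in[0,+\infty]$ is continuous, and it tends to $r_o^\pm(\Gamma)$ as $N\to\pm\infty$.
\end{lemma}

\begin{proof}
Fix $N$. The function $\Delta$ is strictly increasing on $(r_1,r_2)$, since $\phi'>0$. Let $r$ be different from $r_1$, from $r_2$ and from the zero of $\Delta$, if there is one. In the proof of Proposition \ref{prop:invariant}, whether $r$ is a crossing radius is then decided by strict inequalities on $\min\Phi$, $\max\Phi$ and $\Delta(r)$. These persist for nearby $N$. Continuity follows from Proposition \ref{prop:crossing}.

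The angle of the twisted pair is $G_N\circ\phi$, where $G_N$ is the increasing homeomorphism of $[0,+\infty)$ that fixes the multiples of $\pi$ and satisfies $\cot G_N(x)=\cot x+N$. As $N\to+\infty$ we have $G_N(x)\to\pi\lfloor x/\pi\rfloor$, and as $N\to-\infty$ we have $G_N(x)\to\pi\lceil x/\pi\rceil$.

If $0<r<r_o^+(\Gamma)$, then $\min\phi(r,\cdot)<\pi$. For $N\gg0$ we are in Case 1 of the proof of Proposition \ref{prop:invariant}, so $r_\tight(N)\ge r$. If $r>r_o^-(\Gamma)$, then $\max\phi(r,\cdot)>\pi$. For $N\ll0$ we are in Case 3, so $r_\tight(N)\le r$. Together with \eqref{eq:ABBR}, this gives the two limits.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:range}]
Take smooth functions $\phi_\pm(r)$, equal to $r^2/2$ near $0$, with $\phi_\pm'>0$ for $r>0$ and $\phi_\pm(r^\pm)=\pi$. If $r^+=+\infty$, take $\phi_+<\pi/2$ instead. Put $\phi=\phi_-\cos^2\theta+\phi_+\sin^2\theta$. The model pair $(\cos\phi,\sin\phi)$ has $r_o^\pm(\Gamma)=r^\pm$. By Lemma \ref{lem:twist}, its twists form the required family.
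\end{proof}

\section{Optimal comparison theorems}\label{sec:comparison}

By Lemma \ref{lem:twist}, to prove that an estimate is optimal it suffices to build a model that is nearly extremal along a single ray.

\subsection{Schwarzian derivative bounds}\label{sec:schwarz}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $u$ solve \eqref{eq:sharp} and put $Q=-\frac{3}{4r^2}+k_1r+k_2r^2$. Then $\bar y=u/\sqrt r$ solves $\bar y''+Q\bar y=0$. Fix $\lambda$ and let $y=\beta/\sqrt W$. Near $0$, both $y$ and $\bar y$ are $r^{3/2}$ times a smooth positive function, so $y'\bar y-y\bar y'\to0$ as $r\to0$. As long as both are positive, Proposition \ref{prop:ABBR}(iii) gives
\[
(y'\bar y-y\bar y')'=\big(Q-\tfrac12\mathcal S(\Omega_\lambda)\big)y\bar y\ge0 ,
\]
so $y/\bar y$ is non-decreasing. Hence $\beta>0$ for $0<r<\min\{r_\sharp,r_\inj(\Gamma)\}$, and the estimate follows from \eqref{eq:ABBR}.

For optimality, consider the equation $u''-u'/r+(k_1r\cos\theta+k_2r^2)u=0$. Its power series solutions $\sum u_nr^n$ are given by $u_1=0$ and
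\[
n(n-2)u_n=-k_1\cos\theta\,u_{n-3}-k_2u_{n-4},\qquad n\ge3,\quad u_{-1}=0 .
\]
Let $\alpha$ and $\beta$ correspond to $(u_0,u_2)=(1,0)$ and $(0,\frac12)$. Then $\alpha$ and $2\beta/r^2$ are entire functions of $r^3\cos\theta$ and $r^4$ with constant term $1$. So \eqref{eq:pair} holds, and $W=r$ by Abel's formula. This model has
\[
\tfrac12\mathcal S(\Omega_\lambda)=-\frac{3}{4r^2}+k_1r\cos\theta+k_2r^2\le Q ,
\]
and $r_o=r_\sharp$ on the ray $\theta=0$. Its twists satisfy the same bound and have $r_\inj(\Gamma)=+\infty$. By Lemma \ref{lem:twist}, their tightness radii tend to $r_\sharp$ as $N\to-\infty$.
\end{proof}

\begin{remark}
Nothing is lost by requiring $k_1\ge0$. By \cite[Sec.~5.2]{ABBR}, the function $\frac12\mathcal S(\Omega_\lambda)(r)+\frac{3}{4r^2}$ is smooth and vanishes at $r=0$. Like $\alpha$ and $\beta$, it is invariant under $(r,\lambda)\mapsto(-r,-\lambda)$. Its linear coefficient is thus odd in $\lambda$, and the hypothesis of Theorem \ref{thm:B} cannot hold with $k_1<0$.
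\end{remark}

\subsection{Canonical curvature bounds}\label{sec:curv}

We allow bounded measurable coefficients in \eqref{eq:jacobi}, reading it as a first order system for the \emph{data} $(u,u',u'',u^{[3]})$, where $u^{[3]}:=u'''+pu'$.

We first describe the comparison function for finite $b$. The function $u_0$ in \eqref{eq:u0} solves $u''''+au''+k^2u=0$ with initial data $(0,0,1,0)$, because $2(\kappa_++\kappa_-)=a$ and $(\kappa_+-\kappa_-)^2=k^2$. If $a+2k\le0$, then $u_0'>0$ on $(0,+\infty)$, and we set $\bar u=u_0$ and $\ell=+\infty$. If $a+2k>0$, then $u_0'/u_0=s'_{\kappa_+}/s_{\kappa_+}+s'_{\kappa_-}/s_{\kappa_-}$ decreases from $+\infty$ to $-\infty$ on $(0,\pi/\sqrt{\kappa_+})$, with negative derivative. Both summands are positive on the first half of this interval. Hence
\begin{equation}\label{eq:ell}
\frac{\pi}{\sqrt{a+2k}}\le\ell<\frac{2\pi}{\sqrt{a+2k}},\qquad u_0''(\ell)<0 .
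\end{equation}
In either case $\bar u$ solves \eqref{eq:jacobi} with $q=-k^2$ and $p=\bar p$, where $\bar p=a$ on $[0,\ell]$ and $\bar p=-b$ afterwards.

For $r>\ell$ we have $\bar u'''=b\bar u'-k^2\int_0^r\bar u$. As long as $\bar u\ge0$, variation of constants gives $\bar u'(r)\le u_0''(\ell)\,s_{-b}(r-\ell)<0$. So when $\ell$ is finite, $T=T(a,b,k)$ is a finite simple zero of $\bar u$, and $T\to\ell$ as $b\to+\infty$. In all cases,
\begin{equation}\label{eq:sign}
\bar u>0\quad\text{and}\quad(\bar p-x)\bar u'\ge0\qquad\text{on }(0,T),\text{ for every }x\in[-b,a].
\end{equation}

\begin{lemma}\label{lem:comparison}
Let $b<+\infty$ and $0<t<T(a,b,k)$. Let $u$ solve \eqref{eq:jacobi} on $[0,t]$ with initial data $(0,0,1,0)$, where $-b\le p\le a$ and $q\ge-k^2$. Then $u(t)\ge\bar u(t)>0$.
\end{lemma}

\begin{proof}
Let $v$ solve the same equation as $u$, with data $(0,0,0,-1)$ at $t$. Then $v'<0$ immediately to the left of $t$. For $s\in[0,t)$ put $w(r)=\bar u(r-s)$, $\bar p_s(r)=\bar p(r-s)$ and $w^{[3]}=w'''+\bar p_sw'$. The Lagrange bracket $L=w^{[3]}v-wv^{[3]}-w''v'+w'v''$ satisfies
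\[
L'=(\bar p_s-p)w'v'-(q+k^2)wv,\qquad L(s)=-v'(s),\qquad L(t)=\bar u(t-s).
\]
Suppose that $v'<0$ on $(s,t)$. Then $v>0$ there, and $L'\le0$ by \eqref{eq:sign}. Hence $-v'(s)\ge\bar u(t-s)>0$. It follows that $v'$ cannot have a last zero in $[0,t)$. So $v'<0$ on $[0,t)$, and $-v'(0)\ge\bar u(t)$.

The bracket formed with $u$ in place of $w$ is constant. This gives $u(t)=-v'(0)$.
\end{proof}

Our extremal examples will satisfy the curvature bounds only up to some radius $R$. The next lemma makes $R$ the injectivity radius.

\begin{lemma}\label{lem:cut}
Given a model and $R>0$, there is a complete metric on the same distribution that agrees with the model near $\{r\le R\}$ and has $r_\inj(\Gamma)=R$.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon\le1$ and a closed Euclidean ball $B\subset\{R<r<R+\varepsilon\}$ with centre $x$. Each point of $\partial B$ is joined to $\Gamma$ by a horizontal curve of length less than $R+\varepsilon$ that avoids $x$: use a radial segment, after a short move to a nearby ray if necessary. By compactness, these curves can be chosen to avoid a fixed neighbourhood $O\subset B$ of $x$.

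Let $f\ge0$ be smooth and supported in $O$, with $f(x)>0$. Let $\delta_t$ be the distance from $\Gamma$ for the metric $(1+tf)g$, $t\geq 0$. Then $\delta_t<R+\varepsilon$ on $\partial B$. On the other hand, $\max_B\delta_t$ is continuous in $t$, is less than $R+\varepsilon$ at $t=0$, and tends to $+\infty$. For a suitable $t$, therefore, $\delta_t$ has a local maximum with value $R+\varepsilon$.

Make this modification for each $\varepsilon=1/n$, translating the balls in $z$ so that their mutual distances exceed $R+2$. The resulting metric is smooth and not smaller than $g$, hence complete. It has $r_\inj(\Gamma)\ge R$, and its distance $\delta$ from $\Gamma$ has a local maximum with value $R+1/n$ for every $n$. But $E$ maps $A^{<r_\inj(\Gamma)}\Gamma$ onto $\{\delta<r_\inj(\Gamma)\}$ with $\delta\circ E=r$ \cite[Sec.~3.2]{ABBR}. So $\delta$ has no local maximum in that set, and $r_\inj(\Gamma)\le R$.
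\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
\textbf{The estimate.} Fix $\lambda$ and $0<t<\min\{T,r_\inj(\Gamma)\}$. If $b=+\infty$, replace it by a finite bound valid on $[0,t]$; this does not decrease $T$. Proposition \ref{prop:ABBR} and Lemma \ref{lem:comparison} give $\beta(t,\lambda)>0$. So $r_o(\lambda)\ge\min\{T,r_\inj(\Gamma)\}$, and the estimate follows from \eqref{eq:ABBR}.

\textbf{Optimality: reductions.} We may assume that $T<+\infty$. We may also assume that $b<+\infty$, since $T(a,b,k)\to T(a,+\infty,k)$. For every $R>T$ close to $T$ we construct an example that satisfies the hypotheses, with $R_c\equiv-k^2$ and $r_\tight(\Gamma)<r_\inj(\Gamma)=R$.

Replacing $(\alpha,\beta)$ by $(\alpha(\mu r,\theta),\mu^{-2}\beta(\mu r,\theta))$ multiplies $a,b,k$ by $\mu^2$ and divides all radii by $\mu$. So we may assume that $a\le0$ or $a=1$.

In the case $a=1$ we have $b\ge1$, and we need two auxiliary facts. First, $\ell\le\pi$. Otherwise $v=u_0'$ would satisfy $v(\pi)>0$ and $v''+v=-k^2\int_0^ru_0\le0$ on $[0,\pi]$, which contradicts $v(\pi)=\int_0^\pi(v''+v)\sin r\,dr$.

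Second, let $p_*=1$ on $[0,\pi]$ and $p_*=-1$ afterwards. Let $\alpha_*,\beta_*$ solve \eqref{eq:jacobi} with $p=p_*$, $q=0$ and initial data $(1,0,0,-\frac15)$ and $(0,0,1,0)$. Let $W_*$ be their Wronskian. For $r\le\pi$,
\[
\beta_*=1-\cos r,\qquad 5\alpha_*=5-r+\sin r,\qquad 5W_*=(5-r)\sin r+2-2\cos r .
\]
For $r=\pi+s$ with $s\ge0$,
\begin{gather*}
\beta_*=3-\cosh s,\qquad5\alpha_*=5-\pi+s-3\sinh s,\\
5W_*=10\cosh s-6-(5-\pi+s)\sinh s .
\end{gather*}
If $r\le5$, then $5-\pi+s<4$. Hence
\begin{equation}\label{eq:Wstar}
W_*>0\quad\text{on }(0,5].
\end{equation}
Lemma \ref{lem:comparison} applies to $\beta_*$ and shows that $T\le\pi+\arccosh3<5$. So when $a=1$ we can take $R<5$.

\textbf{The construction.} Take $R$ so close to $T$ that $\bar u(R)<0$. Choose smooth functions $\eta(r)$ and $\zeta(\theta)$ with values in $[0,1]$, such that $\eta$ has compact support in $(0,\ell)$, $\zeta(0)=1$, and $\zeta=0$ where $\cos\theta\le4/5$. Put
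\[
p=-b+(a+b)\eta(r)\zeta(\theta),\qquad q=-k^2,\qquad
\gamma(\theta)=\begin{cases}0&\text{if }a\le0,\\-\frac14\cos\theta&\text{if }a=1.\end{cases}
\]
On each ray, let $\alpha$ and $\beta$ solve \eqref{eq:jacobi} with initial data $(1,0,0,\gamma(\theta))$ and $(0,0,1,0)$. Near $r=0$ the coefficients are constant. There $\beta$ is an even analytic function of $r$ alone, and $\alpha=\alpha_0(r)+r^3\alpha_1(r)\cos\theta$ with $\alpha_0,\alpha_1$ even and analytic. So \eqref{eq:pair} holds.

As $\eta\to1$ in $L^1(0,\ell)$, we have $p(\cdot,0)\to\bar p$ in $L^1$, and so $\beta(R,0)\to\bar u(R)$. Fix $\eta$ such that $\beta(R,0)<0$.

\textbf{Positivity of $W$ on $\{0<r\le R\}$.} Since $W>0$ for small $r$, it suffices to exclude $W(t,\theta)=0$ with $0<t\le R$. In that case a non-trivial combination $u$ of $\alpha(\cdot,\theta)$ and $\beta(\cdot,\theta)$ satisfies
\begin{equation}\label{eq:bc}
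u(t)=u'(t)=0,\qquad u'(0)=0,\qquad u^{[3]}(0)=\gamma u(0).
\end{equation}
Multiply \eqref{eq:jacobi} by $u$ and integrate by parts. For the non-zero function $v=u'\in H^1_0(0,t)$, which has $\int_0^tv=-u(0)$, we obtain
\begin{equation}\label{eq:index}
\mathcal I_{p,\gamma}(v):=\int_0^t(v'^2-pv^2)\,dr-\gamma\Big(\int_0^tv\,dr\Big)^2=-k^2\int_0^tu^2\,dr\le0 .
\end{equation}
If $a\le0$ this is impossible, since $p\le0$ and $\gamma=0$.

Let $a=1$, so that $t<5$. If $\zeta(\theta)=0$, then $p\le-1$ and $\gamma\le\frac14$. The Wirtinger and Cauchy--Schwarz inequalities give
\[
\mathcal I_{p,\gamma}(v)\ge\Big(\frac{\pi^2}{25}+1-\frac54\Big)\int_0^tv^2\,dr>0,
\]
which contradicts \eqref{eq:index}.

If $\zeta(\theta)\ne0$, then $\gamma\le-\frac15$. Also $p\le p_*$, because $\ell\le\pi$ and $b\ge1$. So \eqref{eq:index} gives $\mathcal I_{p_*,-1/5}(v)\le0$. The lowest eigenvalue of this form on $H^1_0(0,t)$ is continuous in $t$ and positive for small $t$. It therefore vanishes for some $t_*\in(0,5)$. An eigenfunction $v_*$ satisfies $v_*''+p_*v_*=\frac15\int_0^{t_*}v_*$. Then $u_*(r)=-\int_r^{t_*}v_*$ solves \eqref{eq:jacobi} with $p=p_*$ and $q=0$, and it satisfies \eqref{eq:bc} with $t=t_*$ and $\gamma=-\frac15$. Thus $u_*$ is a non-trivial combination of $\alpha_*$ and $\beta_*$ with a double zero at $t_*$. This contradicts \eqref{eq:Wstar}.

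\textbf{Conclusion.} Extend $(\alpha,\beta)$ from $\{r\le R\}$ to a model pair. By Lemma \ref{lem:model}, this model has $-b\le R_a=p\le a$ and $R_c=-k^2$ for $r\le R$. Since $\beta(R,0)<0$, it has $r_o^-(\Gamma)<R$. By Lemma \ref{lem:twist}, a twist with $N\ll0$ has the same curvatures and satisfies $r_\tight(\Gamma)<R$. Finally, Lemma \ref{lem:cut} makes $r_\inj(\Gamma)=R$ without changing the tube of radius $R$.
\end{proof}

\begin{remark}\label{rmk:tau}
Let $a,k\ge0$, not both zero. Then already $\pi/\sqrt{a+2k}$, which by \eqref{eq:ell} is a lower bound for $T$, exceeds the constant $\tau$ of \eqref{eq:tau}. If $2k\le3A$, then $\tau<\pi/(2\sqrt A)<\pi/\sqrt{a+2k}$. Otherwise $k>3/2$ and $a+2k<8k/3$. In that case the inequality $Au^2+Cu+1\ge2k\sqrt{u(1+u^2)}$ gives $\tau\le2/k<\pi/\sqrt{8k/3}$.
\end{remark}

\end{document}
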